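\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ones}{\operatorname{ones}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Resample}{\textnormal{\textsc{Resample}}}

\title{Dynamic Sparsifiers Against an Adaptive Adversary:\\ A Short Proof via Rollback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein et al.\ (ICALP'22) showed that spanners, cut sparsifiers and spectral sparsifiers of near-linear size and polylogarithmic quality can be maintained against an adaptive adversary in polylogarithmic amortized time. Probst Gutenberg, Yeh and Z\"ocklein (2026) recently gave a new analysis that reaches approximation $1\pm\epsilon$. We give a simpler proof of both results. A single algorithm maintains a $(1\pm\epsilon)$-spectral sparsifier whose edges also form an $O(\log^4 n)$-spanner, even if the adversary sees all random bits used so far.

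The proof has two ingredients. The first is \emph{rollback}: the algorithm undoes its own work on a binary schedule, so that its output is always the result of only $O(\log^2 n)$ sampling steps. Each step is covered by the matrix Bernstein inequality for independent sums, and the rest of the analysis is deterministic. The second is a rule that splits vertices according to positions in their adjacency arrays. It replaces the reduction to expanders of almost uniform degree on which both earlier proofs rely.
\end{abstract}

\part{Background}

\section{Introduction}

A dynamic graph algorithm receives edge insertions and deletions one at a time and keeps a solution up to date. If it is randomized, its guarantees depend on who chooses the updates. An \emph{oblivious} adversary commits to them in advance. An \emph{adaptive} adversary reacts to the algorithm, as happens when the algorithm serves as a subroutine. In this paper the adaptive adversary sees not only the output but also every random bit drawn so far. This is the randomness-adaptive model of \cite{BBP22}.

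\paragraph{Graph sparsifiers.}
A subgraph of $G$ is an \emph{$\alpha$-spanner} if it stretches no distance by more than a factor $\alpha$. A reweighted subgraph $H$ is an \emph{$\alpha$-spectral sparsifier} if the Laplacians satisfy $x^\top L_Gx\le x^\top L_Hx\le\alpha\, x^\top L_Gx$ for all real vectors $x$. It is an \emph{$\alpha$-cut sparsifier} if this holds for all $0/1$ vectors.

Against an oblivious adversary, all three objects can be maintained in polylogarithmic time \cite{BKS12,ADK16}. The first such bounds against an adaptive adversary are Theorems~1.1--1.3 of Bernstein et al.\ \cite{BBP22}. With $\Otil(n)$ edges,\footnote{The notation $\Otil$ suppresses factors polylogarithmic in $n$.} they maintain a $\polylog(n)$-spanner and a $\polylog(n)$-spectral sparsifier in $\polylog(n)$ amortized time, and an $O(k)$-cut sparsifier in $\Otil(n^{1/k})$ amortized time. Their technique, proactive resampling, was studied further in \cite{BSS22,HP26}. Very recently, Probst Gutenberg, Yeh and Z\"ocklein \cite{PYZ26} improved the spectral approximation to $1\pm\epsilon$. Theirs is the simplest earlier proof we know, and the closest to ours.

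\paragraph{Challenges.}
Both \cite{BBP22} and \cite{PYZ26} keep a random sample of the edges and resample it around affected vertices. The adversary influences which random choices get overwritten, so the surviving choices are not independent. In \cite{BBP22} these dependencies are analyzed cut by cut. In \cite{PYZ26} they are handled by an extension of the matrix Freedman inequality to processes with contractions. That proof also needs counters that control the variance, a second martingale argument for randomized estimates of the counters, and a union bound over all executions to limit the number of resamplings. Finally, both proofs pass through a reduction to expanders of almost uniform degree \cite[Section~5]{BBP22}, which uses degree-constrained versions of expander decomposition and pruning, together with explicit expander gadgets.

\subsection{Our Results}

We prove the following theorem without those tools.

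\begin{theorem}[Adaptive Sparsifier and Spanner]\label{thm:main}
Let $0<\epsilon\le 1/2$ and $W\ge2$. Let $G$ be an $n$-vertex graph with weights in $[1,W]$ that starts with $m$ edges and undergoes edge insertions and deletions. There is an algorithm that, with high probability against an adaptive adversary, explicitly maintains a reweighted subgraph $H$ of $G$ with $\Otil(n\epsilon^{-3}\log W)$ edges such that
\begin{enumerate}[noitemsep]
\item $(1-\epsilon)L_G\preceq L_H\preceq(1+\epsilon)L_G$, and
\item the edges of $H$, with the weights they have in $G$, form an $O(\log^4 n)$-spanner of $G$.
\end{enumerate}
The preprocessing time is $\Otil(m\epsilon^{-2})$ and the amortized update time is $\Otil(\epsilon^{-2})$.
\end{theorem}

Taking $\epsilon=1/2$ and doubling the weights of $H$ gives the next statement.

\begin{corollary}\label{cor:main}
An $O(\log^4 n)$-spanner, a $3$-cut sparsifier and a $3$-spectral sparsifier, each of size $\Otil(n\log W)$, can be maintained with high probability against an adaptive adversary in $\polylog(n)$ amortized update time.
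\end{corollary}

Corollary~\ref{cor:main} contains Theorems~1.1--1.3 of \cite{BBP22}, for all $k\ge1$ at once.\footnote{The detailed statements in \cite{BBP22} have the same factor $\log W$ in the size. They quote $O(m)$ initialization time, but the reduction there begins with an expander decomposition that takes $\Otil(m)$ time, as ours does.} The first item of Theorem~\ref{thm:main} is the main theorem of \cite{PYZ26}. Our contribution is thus the proof. We do not optimize logarithmic factors, and we do not treat the separate worst-case results of \cite{BBP22}.

\subsection{Techniques}

The heart of the proof is a statement with additive error, in the sense of \cite{BST19}. It assumes no expansion.

\begin{theorem}[Adaptive Additive Sparsifier]\label{thm:additive}
Let $0<\delta\le1$ and let $\Delta$ be a positive integer. Let $G$ be an unweighted graph on $\poly(n)$ vertices that starts with $m$ edges, undergoes edge insertions and deletions, and always has maximum degree at most $\Delta$. With high probability against an adaptive adversary, one can maintain a reweighted subgraph $H$ of $G$ with
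\[
\|L_H-L_G\|\le\delta\Delta
\]
in which every vertex meets $\Otil(\delta^{-2})$ edges. The preprocessing time is $\Otil(m\delta^{-2})$ and the amortized update time is $\Otil(\delta^{-2})$.
\end{theorem}

A deletion-only version is \cite[Theorem~4.1]{PYZ26}, and we share three ideas with its proof: the error is split into a degree part and an adjacency part (as already in \cite{ST11}), resampling acts on the old adjacency error as a projection, and vertices with a wrong degree are resampled. Our proof differs in three places.

First, we bound the adjacency error by the triangle inequality. This suffices because rollback keeps the history of $H$ short. Drawing the output from only a few moments in time is the temporal aggregation principle of Haeupler and Paramonov \cite{HP26}, and the schedule is a form of binary batching \cite{BS80,NSW17}. In \cite{HP26} aggregation loses a logarithmic factor in the quantity being bounded. Here the loss multiplies only an error term, so a larger sample absorbs it.

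Second, we observe that a small adjacency error by itself forces the degree repairs to die out geometrically. This is a counting argument in the style of the expander mixing lemma \cite{AC88}.

Third, we pass from bounded to arbitrary degrees by splitting vertices. Vertices are also split in \cite{BBP22}, but our split graph need not be an expander or have large minimum degree. Hence the plain dynamic expander decomposition of \cite[Section~4]{BBP22} is enough. We reprove it, along with the weight rounding and the ball-growing argument for spanners, which also appear in \cite{BBP22}. The only results used without proof are the four stated in Section~\ref{sec:prelim}.

\subsection{Organization}

Section~\ref{sec:overview} is an informal overview. Sections~\ref{sec:expanders} and~\ref{sec:degrees} contain the two reductions. Section~\ref{sec:additive} proves Theorem~\ref{thm:additive} and can be read directly after the preliminaries. Section~\ref{sec:final} derives Theorem~\ref{thm:main}.

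\section{Overview}\label{sec:overview}

\paragraph{Reduction to bounded degree.}
We partition the edges into expanders. On an expander, Cheeger's inequality turns an additive error of $\delta\sum_v\deg(v)x_v^2$ into a multiplicative one. If each vertex $v$ is split into about $\deg(v)/\Delta$ copies of degree at most $\Delta$, then Theorem~\ref{thm:additive} gives an error of this form.

\paragraph{One batch of updates.}
Let $M=A_H-A_G$ be the difference of the adjacency matrices. Its row sums are the degree errors. After a batch of updates, we resample all edges that meet the set $S$ of their endpoints. This erases the rows and columns of $M$ indexed by $S$ and adds a small fresh error, so $\|M\|$ barely grows. Outside $S$, the row sums shift by the vector $M\one_S$, up to the fresh error. This vector has squared length at most $\|M\|^2|S|$, so at most $|S|/4$ of its entries exceed $2\|M\|$ in absolute value. We resample around those vertices, and so on. The process ends after $O(\log n)$ rounds and $\Otil(|S|)$ work.

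\paragraph{Many updates.}
Each round adds a little error, so we cannot simply continue from one update to the next. Instead, at time $t$ we clear the lowest nonzero bit of $t$, return to the sparsifier we had at that earlier time, and treat all updates since then as one batch. The current sparsifier then results from one batch for each nonzero bit of $t$, that is, from $O(\log^2n)$ rounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and matrices.}
Graphs are simple and undirected. We write $A_G$ for the weighted adjacency matrix and $\one$ for the all-ones vector. The degrees are $\deg_G(v)=(A_G\one)_v$, and the Laplacian is $L_G=\diag(A_G\one)-A_G$, so that $x^\top L_Gx=\sum_{uv\in E}w_{uv}(x_u-x_v)^2$. The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. For a vertex set $S$, let $\one_S$ be its indicator vector, and let $P_S=I-\diag(\one_S)$ be the projection that sets the coordinates in $S$ to zero.

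\paragraph{Adjacency arrays.}
In an unweighted graph, each vertex $v$ stores its edges in positions $1,\dots,\deg(v)$ of an array. An inserted edge is appended, and the hole left by a deleted edge is filled with the last edge of the array. An update therefore moves at most two other edges. All tables are kept in balanced search trees, so an access takes $O(\log n)$ time and isolated vertices need no initialization.

\paragraph{Time and probability.}
Amortized update time $T$ means that for every $k$, the first $k$ updates take time at most $kT$ in total. With high probability means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. Here $n$ always refers to the graph of Theorem~\ref{thm:main}. We assume that there are $\poly(n)$ updates. Longer sequences are handled by restarting after every $n^2$ updates, and the probability bound then applies to each block.

\begin{theorem}[Matrix Bernstein {\cite[Theorem~1.4]{Tro12}}]\label{thm:bernstein}
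Let $Z_1,\dots,Z_r$ be independent random symmetric matrices of dimension at most $N$ with $\E Z_j=0$, $\|Z_j\|\le\rho$ and $\|\sum_j\E Z_j^2\|\le\sigma^2$. Then for all $a>0$,
\[
\Pr\Big[\big\|\textstyle\sum_jZ_j\big\|\ge a\Big]\le 2N\exp\Big(-\dfrac{a^2/2}{\sigma^2+\rho a/3}\Big).
\]
\end{theorem}

\subsection*{Preliminaries about Expanders}

Let $\vol(U)=\sum_{v\in U}\deg(v)$. A graph on $V$ is a \emph{$\phi$-expander} if, for every $U\subseteq V$, the edges leaving $U$ have total weight at least $\phi\min\{\vol(U),\vol(V\setminus U)\}$.

\begin{theorem}[Cheeger's Inequality {\cite[Chapter~2]{Chu97}}]\label{thm:cheeger}
If $X$ is an unweighted $\phi$-expander, then for every vector $x$ there is a real $\mu$ with $x^\top L_Xx\ge\frac{\phi^2}{2}\sum_v\deg_X(v)(x_v-\mu)^2$.
\end{theorem}

\begin{theorem}[Static Expander Decomposition {\cite[Theorem~1.2]{SW19}}]\label{thm:static}
Given an unweighted graph with $m$ edges and $\phi\in(0,1)$, a randomized algorithm running in time $O(m\log^4m/\phi)$ finds, with high probability in $m$, a partition of the vertices such that each part induces a $\phi$-expander and $O(\phi m\log^3m)$ edges join different parts.
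\end{theorem}

\begin{theorem}[Expander Pruning {\cite[Theorem~1.3]{SW19}}]\label{thm:pruning}
Let $X$ be an unweighted $\phi$-expander with $m$ edges that undergoes at most $\phi m/10$ online edge deletions. A deterministic algorithm maintains a growing vertex set $Q$, initially empty, such that after $k$ deletions the volume of $Q$ in the initial graph is at most $8k/\phi$, the current graph induces a $(\phi/6)$-expander on the complement of $Q$, and the time spent is $O(k\log m/\phi^2)$.
\end{theorem}

\part{Reduction to Bounded Degree}

\section{Amortized Reduction to Expanders}\label{sec:expanders}

Fix $\phi=\Theta(1/\log^3n)$ so small that Theorem~\ref{thm:static}, on graphs with at most $n$ vertices, leaves at most half of the edges between the parts. The following construction is essentially that of \cite[Section~4]{BBP22}.

\begin{lemma}[Dynamic Expander Decomposition]\label{lem:pieces}
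Let $G$ be an unweighted $n$-vertex graph that starts with $m$ edges and undergoes insertions and deletions. With high probability against an adaptive adversary, one can maintain a partition of its edges into $(\phi/6)$-expanders, called \emph{pieces}, such that:
\begin{enumerate}[noitemsep]
\item From its creation until it is dissolved, a piece keeps its vertex set and only loses edges.
\item The vertex sets of the current pieces have total size $O(n\log^2n)$.
\item Preprocessing takes time $\Otil(m)$. The first $k$ updates take time $\Otil(k)$, which includes listing every edge that enters or leaves a piece.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Algorithm.}
To \emph{decompose} an edge set $F$, repeat the following while $|F|>n$: apply Theorem~\ref{thm:static} to $F$, and move the edges inside each part from $F$ into a new piece. Then make each remaining edge a piece of its own. Each repetition at least halves $|F|$. So this takes time $\Otil(|F|)$ and produces $\phi$-expanders with $O(n\log n)$ vertices in total. We start Theorem~\ref{thm:pruning} on each of them.

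The initial graph is decomposed during preprocessing. All later pieces belong to levels $0,1,2,\dots$, which start empty. We number the insertions $1,2,\dots$, counting also the reinsertions described next. At insertion $\tau$, let $2^j$ be the largest power of two dividing $\tau$. Dissolve all pieces in levels $0,\dots,j-1$, decompose their edges together with the new edge, and put the resulting pieces in level $j$.

Now suppose that the adversary deletes an edge of a piece $X$ that was created with $m_X$ edges, and that this is its $k$th deletion from $X$. If $k\le\phi m_X/10$, pass the deletion to Theorem~\ref{thm:pruning} and remove from $X$ all edges that meet $Q$. Otherwise dissolve $X$, removing all its edges. In both cases, the removed edges that are still in $G$ are then reinserted one by one.

\medskip\noindent\textbf{Complexity.}
The first $k$ adversarial deletions from $X$ cause at most $10k/\phi$ reinsertions, because either $\vol(Q)\le 8k/\phi$ or $m_X<10k/\phi$. Insertions cause no reinsertions. Hence $k$ updates lead to $O(k/\phi)$ insertions and to $\Otil(k)$ pruning time. As in a binary counter, level $j$ is empty just before it is filled, and it receives at most $1+\sum_{i<j}2^i=2^j$ edges. Filling it takes time $\Otil(2^j)$ and happens at most $\tau/2^j$ times in the first $\tau$ insertions. Since $\tau\le\poly(n)$, there are $O(\log n)$ levels. This proves item~3.

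\medskip\noindent\textbf{Correctness.}
Theorem~\ref{thm:static} is called $\poly(n)$ times, always with fresh random bits and on more than $n$ edges. So with high probability all calls succeed. Every piece is then a $(\phi/6)$-expander by Theorem~\ref{thm:pruning}; pruned vertices are isolated and do not affect expansion. Item~1 holds by construction. The initial pieces and each of the $O(\log n)$ levels contribute $O(n\log n)$ vertices, which gives item~2.
\end{proof}

\section{From Arbitrary Degrees to Bounded Degree}\label{sec:degrees}

The degrees within a piece can vary widely. In this section we use Theorem~\ref{thm:additive} to handle arbitrary degrees.

\begin{lemma}\label{lem:degrees}
Let $0<\delta\le1$. Let $G$ be an unweighted graph on a set $V$ of at most $n$ vertices that starts with $m$ edges and undergoes insertions and deletions. With high probability against an adaptive adversary, one can maintain a reweighted subgraph $H$ of $G$ with $\Otil(|V|\delta^{-2})$ edges such that
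\[
|x^\top(L_H-L_G)x|\le\delta\sum_{v\in V}\deg_G(v)\,x_v^2\qquad\text{for all }x\in\mathbb{R}^V.
\]
The preprocessing time is $\Otil(m\delta^{-2})$ and the amortized update time is $\Otil(\delta^{-2})$.
\end{lemma}

\begin{proof}
\textbf{Algorithm.}
Suppose that the edge $uv$ has position $p$ in the array of $u$ and position $q$ in the array of $v$. Its \emph{scale} is the power of two $\Delta$ with $\Delta\le\min\{p,q\}<2\Delta$. There are at most $\lambda=\lfloor\log_2n\rfloor+1$ scales. For each scale $\Delta$, define a graph $G_\Delta$ on $V\times\{1,\dots,n\}$, in which each edge $uv$ of scale $\Delta$ is represented by an edge between
\[
(u,\lceil p/\Delta\rceil)\qquad\text{and}\qquad(v,\lceil q/\Delta\rceil).
\]
A \emph{copy} $(v,j)$ of $v$ corresponds to $\Delta$ positions in the array of $v$, so $G_\Delta$ has maximum degree at most $\Delta$. Run Theorem~\ref{thm:additive} on each $G_\Delta$ with accuracy $\delta/(2\lambda)$, obtaining $H_\Delta$. Let $H$ consist of the weighted edges of all $H_\Delta$, mapped back to $G$.

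\medskip\noindent\textbf{Complexity.}
An update to $G$ affects the positions of at most three edges, so it causes $O(1)$ updates to the graphs $G_\Delta$. We perform the deletions among them first, which preserves the degree bound. Since $\min\{p,q\}<2\Delta$, every edge of $G_\Delta$ has an endpoint in $V\times\{1,2\}$. Each of these $2|V|$ vertices meets $\Otil(\delta^{-2})$ edges of $H_\Delta$, and the size bound follows.

\medskip\noindent\textbf{Correctness.}
Fix $x$ and a scale $\Delta$. Set $y_{(v,j)}=x_v$ if $(v,j)$ is not isolated in $G_\Delta$, and $y_{(v,j)}=0$ otherwise. As $H_\Delta$ is a subgraph of $G_\Delta$, the edges of scale $\Delta$ contribute exactly $y^\top(L_{H_\Delta}-L_{G_\Delta})y$ to $x^\top(L_H-L_G)x$. If $v$ meets an edge of scale $\Delta$, then $\Delta\le\deg_G(v)$, so $v$ has at most $\lceil\deg_G(v)/\Delta\rceil\le2\deg_G(v)/\Delta$ non-isolated copies. Otherwise it has none. Therefore
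\[
|y^\top(L_{H_\Delta}-L_{G_\Delta})y|\le\frac{\delta\Delta}{2\lambda}\|y\|^2\le\frac{\delta}{\lambda}\sum_v\deg_G(v)\,x_v^2 .
\]
Summing over the scales completes the proof.
\end{proof}

\part{Dynamic Sparsifiers}

\section{Additive Sparsifiers Against an Adaptive Adversary}\label{sec:additive}

In this section we prove Theorem~\ref{thm:additive}. Let $N=\poly(n)$ bound both the number of vertices and the number of updates. For a sufficiently large constant $C$, set
\[
\ell=\lfloor\log_2N\rfloor+1,\qquad K=\ell^2+1,\qquad\gamma=\frac{\delta\Delta}{4K^2},\qquad\eta=3K\gamma,\qquad s=\big\lceil C(\Delta/\gamma)^2\log n\big\rceil .
\]
Note that $s=\Otil(\delta^{-2})$. The history of $H$ will consist of at most $K$ resamplings. Each may add $\gamma$ to the adjacency error and $\eta$ to the degree error that we tolerate.

\subsection{Algorithm}

\paragraph{Resampling.}
For a vertex set $S$, let $F$ be the graph of all current edges of $G$ that meet $S$. Each such edge is \emph{owned} by its first endpoint in $S$, in a fixed order of the vertices. The procedure $\Resample(S)$ has two steps.
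\begin{enumerate}[label=(\alph*),noitemsep]
\item Start with an empty graph $\tilde F$. For each $v\in S$, draw $s$ independent uniform positions from $\{1,\dots,\Delta\}$. Whenever the drawn position in the array of $v$ holds an edge owned by $v$, add $\Delta/s$ to the weight of that edge in $\tilde F$.
\item Remove from $H$ all edges that meet $S$, and add $\tilde F$ to $H$.
\end{enumerate}

\paragraph{Initialization.}
The state of the algorithm is the graph $H$ and an integer $i$, which counts the resamplings in the history of $H$. At stage $0$, start with $H$ empty, call $\Resample$ on the set of all non-isolated vertices, and set $i\gets1$.

\paragraph{Updates.}
Stage $t\ge1$ begins by applying the $t$th update to $G$. Let $b(t)$ be the largest power of two dividing $t$.
\begin{enumerate}[noitemsep]
\item\label{step:rollback} Roll back $H$ and $i$ to their values at the end of stage $t-b(t)$. (The graph $G$ is not rolled back.)
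\item\label{step:batch} Let $S$ consist of both endpoints of each of the last $b(t)$ updates.
\item\label{step:loop} While $S\ne\emptyset$, perform the following \emph{round}:
\[
\Resample(S);\qquad i\gets i+1;\qquad S\gets\{v:|\deg_H(v)-\deg_G(v)|>i\eta\}.
\]
\end{enumerate}

\subsection{Analysis}

We first bound the error of a single sample. This is the only concentration bound we need.

\begin{lemma}[One Sample]\label{lem:sample}
Consider a call to $\Resample$, and condition on everything that precedes it. With high probability the call is \emph{good}, meaning that $R=A_{\tilde F}-A_F$ satisfies $\|R\|\le\gamma$ and $\|R\one\|_\infty\le\gamma$.
\end{lemma}

\begin{proof}
The conditioning fixes $G$, its arrays and $S$. Let $Y_j$ be the contribution of the $j$th draw to $L_{\tilde F}$. It is either zero or $\Delta/s$ times the Laplacian of one edge. So the $Y_j$ are independent and satisfy $0\preceq Y_j\preceq(2\Delta/s)I$. Each edge of $F$ can be hit by exactly $s$ draws, each with probability $1/\Delta$, so $\sum_j\E Y_j=L_F$. The matrices $Z_j=Y_j-\E Y_j$ thus satisfy $\|Z_j\|\le2\Delta/s$ and
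\[
\sum_j\E Z_j^2\preceq\sum_j\E Y_j^2\preceq\frac{2\Delta}{s}L_F\preceq\frac{4\Delta^2}{s}I .
\]
By Theorem~\ref{thm:bernstein} and $\gamma\le\Delta$, we have $\|L_{\tilde F}-L_F\|\le\gamma/2$ except with probability at most $2N\exp(-s\gamma^2/(35\Delta^2))$. This is at most $n^{-c}$ when $C$ is large. Now $L_{\tilde F}-L_F=\diag(R\one)-R$, and $R$ has zero diagonal. No diagonal entry of a matrix exceeds its norm in absolute value, so $\|R\one\|_\infty\le\gamma/2$. The triangle inequality gives $\|R\|\le\gamma$.
\end{proof}

By a union bound, with high probability none of the first $1+\ell N$ calls fails to be good, whatever the adversary does. We assume this from now on. Lemma~\ref{lem:stage} will show that there are no further calls. The rest of the analysis is deterministic and rests on one invariant.

\begin{definition}
Let $M=A_H-A_G$, so that $(M\one)_v=\deg_H(v)-\deg_G(v)$. We call $H$ \emph{$(i,S)$-accurate} if
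\[
\|P_SM\|\le i\gamma\qquad\text{and}\qquad\|P_SM\one\|_\infty\le i\eta .
\]
\end{definition}

This condition involves only the rows of $M$ outside $S$.

\begin{lemma}[One Round]\label{lem:round}
Suppose that $H$ is $(i,S)$-accurate at the start of a round, that $i\le K$, and that the call in this round is good. Let $S'$ be the set computed at the end of the round. Then the new $H$ is $(i+1,S')$-accurate, and $|S'|\le|S|/4$.
\end{lemma}

\begin{proof}
Write $P=P_S$. The round replaces $A_H$ by $PA_HP+A_{\tilde F}$, while $A_G=PA_GP+A_F$. Hence the new error matrix is
\[
M'=PMP+R ,
\]
and $\|P_{S'}M'\|\le\|M'\|\le\|PM\|+\|R\|\le(i+1)\gamma$. The bound $\|P_{S'}M'\one\|_\infty\le(i+1)\eta$ holds by the definition of $S'$.

To bound $|S'|$, let $z=PM\one_S$. Since $P\one=\one-\one_S$, we have
\[
M'\one=PM\one-z+R\one .
\]
Every $v\in S'$ therefore satisfies $|z_v|>(i+1)\eta-i\eta-\gamma\ge2K\gamma$. It follows that
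\[
(2K\gamma)^2\,|S'|\le\|z\|^2\le\|PM\|^2\,|S|\le(K\gamma)^2\,|S| .\qedhere
\]
\end{proof}

Let $\ones(t)$ be the number of ones in the binary expansion of $t$. For $t\le N$ we have $\ones(t)\le\ell$.

\begin{lemma}[One Stage]\label{lem:stage}
Every stage $t$ has at most $\ell$ rounds. At its end, $H$ is an $(i,\emptyset)$-accurate reweighted subgraph of $G$, and $i\le1+\ell\cdot\ones(t)\le K$.
\end{lemma}

\begin{proof}
We use induction on $t$. After stage $0$ we have $M=R$ and $i=1$, and the claim follows from $\gamma\le\eta$.

Let $t\ge1$ and $t'=t-b(t)$, so that $\ones(t')=\ones(t)-1$. After Step~\ref{step:rollback}, $H$ is $(i,\emptyset)$-accurate for the graph of stage $t'$, and $i\le1+\ell(\ones(t)-1)\le K-\ell$. Every edge updated since stage $t'$ has both endpoints in the set $S$ of Step~\ref{step:batch}. So the rows of $A_G$ outside $S$ are unchanged, and $H$ is $(i,S)$-accurate for the current graph.

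The calls in the first $\ell$ rounds are among the first $1+\ell t$ calls overall, so they are good. Hence Lemma~\ref{lem:round} applies to each of these rounds in turn. As $|S|\le N<4^\ell$, the set $S$ is empty after at most $\ell$ rounds. At that point $H$ is $(i,\emptyset)$-accurate and $i\le1+\ell\cdot\ones(t)$. Finally, the first round removes every edge of the restored $H$ that is no longer in $G$, and rounds add only edges of $G$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
\textbf{Correctness.}
We have $L_H-L_G=\diag(M\one)-M$. By Lemma~\ref{lem:stage}, at the end of each stage
\[
\|L_H-L_G\|\le K\eta+K\gamma\le4K^2\gamma=\delta\Delta .
\]
In a good call, every vertex has degree at most $\Delta+\gamma\le2\Delta$ in $\tilde F$, and so meets at most $2s$ of its edges. At every moment, the edges of $H$ come from at most $K$ calls. Hence every vertex always meets at most $2sK=\Otil(\delta^{-2})$ edges of $H$.

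\medskip\noindent\textbf{Complexity.}
Stage $0$ makes at most $2ms$ draws. A round makes $s|S|$ draws and changes $O(sK|S|)$ edges of $H$. We store all degrees. To find the next set $S$, it suffices to inspect the vertices of $S$ and the endpoints of changed edges, because any other vertex keeps its degree error, which was within the old threshold. A round thus takes time $\Otil(s|S|)$. The sets $S$ start with at most $2b(t)$ vertices and shrink geometrically, so Steps~\ref{step:batch} and~\ref{step:loop} take time $\Otil(s\,b(t))$.

For Step~\ref{step:rollback}, we push each change made in Step~\ref{step:loop} onto a stack, and we roll back by popping and undoing changes. Each stage $t-b(t)+r$ with $0<r<b(t)$ rolls back by only $b(r)\le r$ stages. So the stack as it was at the end of stage $t-b(t)$ is still a prefix of the stack when stage $t$ begins. Every change is popped at most once, so undoing changes costs no more than making them, up to a constant factor.

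Finally, at most $k/2^j$ of the stages $1,\dots,k$ have $b(t)=2^j$. Hence $\sum_{t=1}^kb(t)\le k\ell$, and the first $k$ updates take time $\Otil(sk)=\Otil(k\delta^{-2})$.
\end{proof}

\section{Spectral Sparsifiers and Spanners Against an Adaptive Adversary}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ is unweighted.

\medskip\noindent\textbf{Algorithm.}
Let $\psi=\phi/6$. Maintain the pieces of Lemma~\ref{lem:pieces}. On each piece $X$, run Lemma~\ref{lem:degrees} with $\delta=\epsilon\psi^2/2$ to obtain $H_X$, and let $H$ be the union of the graphs $H_X$. The size bound $\Otil(n\epsilon^{-2})$ and the claimed running times follow from items~2 and~3 of Lemma~\ref{lem:pieces}. There are $\poly(n)$ instances, and the updates given to each depend only on earlier random bits. So with high probability all instances succeed.

\medskip\noindent\textbf{Approximation.}
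Fix a piece $X$ and a vector $x$, and take $\mu$ from Theorem~\ref{thm:cheeger}. Laplacian forms do not change when a constant is subtracted from all coordinates. Applying Lemma~\ref{lem:degrees} to $x-\mu\one$ therefore gives
\begin{equation}\label{eq:piece}
|x^\top(L_{H_X}-L_X)x|\le\delta\sum_v\deg_X(v)(x_v-\mu)^2\le\epsilon\,x^\top L_Xx .
\end{equation}
Summing over the pieces yields $(1-\epsilon)L_G\preceq L_H\preceq(1+\epsilon)L_G$.

\medskip\noindent\textbf{Stretch.}
By \eqref{eq:piece} for $0/1$ vectors, each cut value and each degree in $H_X$ is between $1/2$ and $3/2$ times its value in $X$. So $H_X$ is a $(\psi/3)$-expander of total volume at most $2n^2$. Let $uv$ be an edge of $X$, and let $B_r$ be the set of vertices within $r$ hops of $u$ in $H_X$. With volumes measured in $H_X$, we have $\vol(B_0)\ge1/2$. Every edge leaving $B_r$ ends in $B_{r+1}\setminus B_r$, so
\[
\vol(B_{r+1})\ge(1+\psi/3)\vol(B_r)
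\]
as long as $B_r$ holds at most half of the total volume. Hence some ball of radius $O(\psi^{-1}\log n)=O(\log^4n)$ around $u$ holds more than half. The same is true for $v$, so the two balls intersect. Thus the endpoints of every edge of $G$ are joined by a path of $O(\log^4n)$ edges of $H$.

\medskip\noindent\textbf{Weights.}
For weighted $G$, let class $j$ consist of the edges with weight in $[(1+\epsilon/2)^j,(1+\epsilon/2)^{j+1})$. Run the unweighted algorithm with accuracy $\epsilon/2$ on each class that occurs, and multiply its output by $(1+\epsilon/2)^j$. The union $H$ of the outputs satisfies
\[
(1-\epsilon)L_G\preceq\frac{1-\epsilon/2}{1+\epsilon/2}\,L_G\preceq L_H\preceq(1+\epsilon/2)L_G .
\]
Weights within a class differ by less than a factor of two, so the stretch at most doubles. There are $O(\epsilon^{-1}\log W)$ classes, which gives the size bound. Each update concerns a single class, so the running times are unchanged.
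\end{proof}

\begin{thebibliography}{ADK{\textsuperscript{+}}16}

\bibitem[AC88]{AC88}
N.~Alon and F.~R.~K. Chung.
Explicit construction of linear sized tolerant networks.
\emph{Discrete Mathematics}, 72:15--19, 1988.

\bibitem[ADK{\textsuperscript{+}}16]{ADK16}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, and R.~Peng.
On fully dynamic graph sparsifiers.
In \emph{FOCS}, 2016.

\bibitem[BBP{\textsuperscript{+}}22]{BBP22}
A.~Bernstein, J.~van~den Brand, M.~Probst~Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun.
Fully-dynamic graph sparsifiers against an adaptive adversary.
In \emph{ICALP}, 2022. Numbering refers to the full version, arXiv:2004.08432.

\bibitem[BKS12]{BKS12}
S.~Baswana, S.~Khurana, and S.~Sarkar.
Fully dynamic randomized algorithms for graph spanners.
\emph{ACM Transactions on Algorithms}, 8(4), 2012.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
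\emph{Journal of Algorithms}, 1(4):301--358, 1980.

\bibitem[BSS22]{BSS22}
S.~Bhattacharya, T.~Saranurak, and P.~Sukprasert.
Simple dynamic spanners with near-optimal recourse against an adaptive adversary.
In \emph{ESA}, 2022. arXiv:2207.04954.

\bibitem[BST19]{BST19}
N.~Bansal, O.~Svensson, and L.~Trevisan.
New notions and constructions of sparsification for graphs and hypergraphs.
In \emph{FOCS}, 2019. arXiv:1905.01495.

\bibitem[Chu97]{Chu97}
F.~R.~K. Chung.
\emph{Spectral Graph Theory}.
American Mathematical Society, 1997.

\bibitem[HP26]{HP26}
B.~Haeupler and A.~Paramonov.
Maintaining random assignments under adversarial dynamics.
arXiv:2604.05606, 2026.

\bibitem[NSW17]{NSW17}
D.~Nanongkai, T.~Saranurak, and C.~Wulff-Nilsen.
Dynamic minimum spanning forest with subpolynomial worst-case update time.
In \emph{FOCS}, 2017.

\bibitem[PYZ26]{PYZ26}
M.~Probst~Gutenberg, Y.-C. Yeh, and G.~Z\"ocklein.
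Adaptive sparsifier revisited: $(1\pm\epsilon)$-approximate, fast, and simple.
arXiv:2612.15095, 2026.

\bibitem[ST11]{ST11}
D.~A. Spielman and S.-H. Teng.
Spectral sparsification of graphs.
\emph{SIAM Journal on Computing}, 40(4):981--1025, 2011.

\bibitem[SW19]{SW19}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler.
In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
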